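\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Moeb}{Moeb}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\Smp}{\mathrm{Sp}}
\newcommand{\Sy}[1]{\mathcal{S}_{#1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title[Optimal bounds for Weingarten functions]
{Uniform bounds for Weingarten functions: the optimal constant and the whole stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unitary Weingarten function of degree $k$ is approximated by a M\"obius
function when the dimension $d$ is large. Collins and Matsumoto bounded the
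ratio of the two by $(1-6k^{7/2}/d^2)^{-1}$ and predicted the optimal bound
$(1-k^3/3d^2)^{-1}$. Nissim obtained the exponent $3$, with a constant of order
$10^7$. In this paper we determine the optimal bound of this form for every $k$.
Its asymptotic constant is $7/12$, and not $1/3$. We then go beyond the regime
$k^3=O(d^2)$ in two directions: (i) a necessary and sufficient condition on the
cycle-type for the M\"obius approximation to hold, and (ii) two-sided estimates
valid for all $d\ge k$. We also improve the known bounds for orthogonal and
symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\U(d)$ be the unitary group with its Haar probability measure. The integral
of a monomial of degree $k$ in the matrix entries, and of degree $k$ in their
conjugates, is a sum of values of a class function $\Wg^{\U}(\cdot,d)$ on the
symmetric group $\Sy{k}$, the \emph{Weingarten function} \cite{W,C}. If $\sigma$
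has cycle-type $\mu=(\mu_1\ge\dots\ge\mu_\ell)$, put $|\sigma|=k-\ell$ and
$\Moeb(\sigma)=(-1)^{|\sigma|}\prod_i\Cat(\mu_i-1)$, where $\Cat(n)$ is the
$n$-th Catalan number. For fixed $\sigma$, the ratio
$$
R(\sigma,d)=\frac{d^{k+|\sigma|}\Wg^{\U}(\sigma,d)}{\Moeb(\sigma)}
$$
tends to $1$ as $d\to\infty$.

Applications to quantum information \cite{CGP,Mo} and to strong asymptotic
freeness \cite{BC} require control of this ratio when $k$ grows with $d$.
Collins and Matsumoto \cite[Theorem 3.2]{CM} proved that
$$
\frac{1}{1-(k-1)/d^2}\le R(\sigma,d)\le\frac{1}{1-6k^{7/2}/d^2}
\qquad(d>\sqrt6\,k^{7/4}).
$$
For the full cycle $Z_k$, one has the exact formula \cite{C,MN}
\begin{equation}\label{eq:full}
R(Z_k,d)=F_k:=\prod_{j=0}^{k-1}\Bigl(1-\frac{j^2}{d^2}\Bigr)^{-1},
\end{equation}
which led them to predict that the optimal denominator on the right is
$1-k^3/(3d^2)$ \cite[\S3.2]{CM}.

The best results that we know of are due to Nissim \cite{N}. He confirmed the
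exponent by proving $R\le(1-Ck^3/d^2)^{-1}$ with $C=6\sqrt8\cdot10^6$. He also
showed that $R\to1$ when $|\sigma|$ is bounded and $k=o(d)$. Finally, he
estimated $\log R$ for $k\le10^{-4}d^{4/5}$, and left the extension of this
estimate to $k=o(d)$ as a problem.

Our uniform bounds are summarized in the following theorem. Put
$$
M_k=\frac{k(k-1)(2k-1)}{6}+(k-1)\Bigl\lfloor\frac{k(k-2)}4\Bigr\rfloor,
$$
so that $M_k\le\frac7{12}k^3$ and $M_k\sim\frac7{12}k^3$.

\begin{theorem}\label{thm:intro}
For any $\sigma\in\Sy{k}$ and $d>\sqrt{M_k}$,
$$
\prod_{j=1}^{k-1}\frac{1}{1-j/d^2}\le R(\sigma,d)\le\frac{1}{1-M_k/d^2},
$$
and for no $k$ can $M_k$ be replaced by a smaller number. For every $d\ge k$,
the left inequality remains true, and
$$
R(\sigma,d)\le R(Z_k,d)\exp\bigl(21\,k/d^{2/3}\bigr).
$$
When $k\ge8d^{2/3}$, the last bound is optimal up to the value of the
constant $21$.
\end{theorem}

We also obtain estimates adapted to each permutation. By
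Theorem \ref{thm:type}, $R(\sigma,d)\to1$ if and only if
$\sum_{i\le j}\mu_i\mu_j^2=o(d^2)$. Theorem \ref{thm:two-sided} determines
$\Wg^{\U}(\sigma,d)$ for all $\sigma$ and all $d\ge k$, up to a bounded factor
per cycle.

As in \cite{CM,N}, the starting point is the orthogonality relation. The main
additional ingredients are explicit supersolutions of this relation, and a
log-convexity property of the Weingarten function in the cycle lengths.

The plan is as follows. Section 2 collects the tools in the unitary case.
Section 3 states and proves the unitary estimates. Section 4 treats orthogonal
and symplectic groups.

\section{Unitary groups}

\subsection{Weingarten calculus}

We denote by $|\mu|$ the size of a partition $\mu$ and by $\ell(\mu)$ its number
of parts. Functions of partitions are regarded as symmetric functions of the
parts. Thus $(a,\nu)$ is $\nu$ with an additional part $a$, and $\nu+a\be_j$ is
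$\nu$ with $a$ added to its $j$-th part. For a sequence $(u_a)$ we write
$u_\mu=\prod_iu_{\mu_i}$.

Let $P(\sigma,l)$ be the set of paths from $\sigma$ to $\emptyset$ with $l$ solid
edges in the Weingarten graph of \cite{CM}. Equivalently, it is the set of
monotone factorizations of $\sigma$ into $l$ transpositions. If
$\sigma\in\Sy{k}$ has cycle-type $\mu$, then by \cite{MN} or
\cite[Theorem 2.7 and Lemma 3.3]{CM},
\begin{equation}\label{eq:series}
R(\sigma,d)=R(\mu)=\sum_{g\ge0}r_g(\mu)d^{-2g},\qquad
r_g(\mu)=\frac{\#P(\sigma,|\sigma|+2g)}{\#P(\sigma,|\sigma|)} .
\end{equation}
We set $R(\emptyset)=1$. We have $\#P(\sigma,l)\le h_l(1,\dots,k-1)$, where $h_l$
is the complete symmetric polynomial. Hence the series converges, and defines
$R(\mu)$, for all real $d>k-1$.

It is convenient to normalize the Catalan numbers. Put
$\gamma_a=4^{-a}\Cat(a-1)$ and $\beta_a=4^{-a}\binom{2a}{a}$. We will use the
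classical identities
\begin{gather}
1-2\sum_{a\ge1}\gamma_ax^a=\sqrt{1-x}=\Bigl(\sum_{a\ge0}\beta_ax^a\Bigr)^{-1},
\qquad
\gamma_a=\sum_{i=1}^{a-1}\gamma_i\gamma_{a-i}+\tfrac14\delta_{a,1},
\label{eq:cat1}\\
\beta_a=2(2a-1)\gamma_a,\qquad
\beta_{a-1}=4a\gamma_a=1-2\sum_{i=1}^{a-1}\gamma_i .\label{eq:cat2}
\end{gather}
Since $\gamma_{a+1}/\gamma_a=(2a-1)/(2a+2)$, the sequence $a^{3/2}\gamma_a$
decreases from $1/4$ to $1/(4\sqrt\pi)$. In particular
\begin{equation}\label{eq:cat3}
4a^{3/2}\le1/\gamma_a\le4\sqrt\pi\,a^{3/2}\le8a^{3/2}.
\end{equation}

\subsection{Orthogonality relations}

The orthogonality relation \cite[Proposition 2.2]{CM}, which goes back to
\cite{S}, is
$$
d\Wg^{\U}(\sigma,d)=-\sum_{i<k}\Wg^{\U}((i,k)\sigma,d)
+\delta_{\sigma(k)=k}\Wg^{\U}(\sigma|_{\{1,\dots,k-1\}},d).
$$
By conjugacy invariance, the letter $k$ may be placed in any cycle. Suppose that
this cycle has length $a$ and that the other cycles have type $\nu$. For each
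$1\le i<a$, one of the transpositions cuts the cycle into lengths $i$ and $a-i$.
For each $j$, exactly $\nu_j$ of them join it to the $j$-th other cycle.
Therefore the function
$$
V(\mu)=\gamma_\mu R(\mu)=4^{-k}d^{2k-\ell(\mu)}\,|\Wg^{\U}(\sigma,d)|
$$
satisfies
\begin{equation}\label{eq:V}
V(a,\nu)=\sum_{i=1}^{a-1}V(i,a-i,\nu)+\tfrac14\delta_{a,1}V(\nu)
+\frac1{d^2}\sum_j\nu_jV(\nu+a\be_j).
\end{equation}

For a function $f$ on partitions, define
$$
Tf(1;\nu)=f(\nu),\qquad
Tf(a;\nu)=\sum_{i=1}^{a-1}\frac{\gamma_i\gamma_{a-i}}{\gamma_a}f(i,a-i,\nu)
\quad(a\ge2),
$$
and $\Delta f(a;\nu)=f(a,\nu)-Tf(a;\nu)$. By \eqref{eq:cat1}, $T$ is an average.
It describes one step of Nissim's Weingarten process \cite{N}. With
$w(a,b)=b\gamma_{a+b}/(\gamma_a\gamma_b)$, the relation \eqref{eq:V} becomes
\begin{equation}\label{eq:R}
\begin{split}
\Delta R(a;\nu)&=d^{-2}\sum_jw(a,\nu_j)R(\nu+a\be_j),\\
\Delta r_g(a;\nu)&=\sum_jw(a,\nu_j)r_{g-1}(\nu+a\be_j)\qquad(g\ge1).
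\end{split}
\end{equation}

\begin{lemma}\label{lem:compare}
Fix a partition $\lambda$ and an integer $n$. If
$\Delta f(a;\alpha,\lambda)\ge0$ whenever $a+|\alpha|\le n$, then
$f(\alpha,\lambda)\ge f(\lambda)$ whenever $|\alpha|\le n$.
\end{lemma}

\begin{proof}
Use induction on $2|\alpha|-\ell(\alpha)$. This number drops by one when a part
is cut in two, and when a part equal to $1$ is deleted.
\end{proof}

\subsection{The first correction}

We write $E=r_1$. The next formula can be extracted from \eqref{eq:full} and the
genus zero formula of \cite{GGN}. We include a direct proof.

\begin{proposition}\label{prop:E}
We have $E(\mu)=\sum_it(\mu_i)+\sum_{i<j}c(\mu_i,\mu_j)$, where
$$
t(a)=\frac{a(a-1)(2a-1)}6,\qquad c(a,b)=\frac{2ab(2a-1)(2b-1)}{a+b}.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:cat2}, for $0\le i<s$,
$$
(i+1)\beta_{i+1}\beta_{s-i-1}-i\beta_i\beta_{s-i}=2s\,\beta_i\gamma_{s-i}.
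$$
Summing over $i<a$ with $s=a+b$, we get
$$
\sum_{i=0}^{a-1}\beta_i\gamma_{a+b-i}=\frac{a\beta_a\beta_b}{2(a+b)}
=\frac{\gamma_a\gamma_b\,c(a,b)}{b}.
$$
Take generating series in $a\ge1$ and multiply by $\sqrt{1-x}$. This gives
\begin{equation}\label{eq:c}
c(a,b)-2\sum_{i=1}^{a-1}\frac{\gamma_i\gamma_{a-i}}{\gamma_a}c(i,b)=w(a,b).
\end{equation}
Let $\tilde E(\mu)=\sum_i\tilde t(\mu_i)+\sum_{i<j}c(\mu_i,\mu_j)$, where
$\tilde t(a)$ is defined recursively by $\Delta\tilde E(a;\emptyset)=0$. By
\eqref{eq:c} and \eqref{eq:R},
$\Delta\tilde E(a;\nu)=\sum_jw(a,\nu_j)=\Delta E(a;\nu)$. Lemma
\ref{lem:compare}, applied to $\pm(\tilde E-E)$, shows that $\tilde E=E$.
Finally, \eqref{eq:full} gives $\tilde t(a)=\sum_{j<a}j^2=t(a)$.
\end{proof}

We record the elementary inequalities
\begin{equation}\label{eq:tc}
\begin{aligned}
t(a)&\le a^3/3, &\qquad t(a)&\ge a^3/8\quad(a\ge2),\\
c(a,b)&\le8ab^2, &\qquad c(a,b)&\ge ab^2\quad(a\ge b).
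\end{aligned}
\end{equation}

\subsection{A product bound}

For $y\ge1$, put $s_a(y)=1-2\sum_{i=1}^{a-1}\gamma_iy^{-i}$. By \eqref{eq:cat1}
and \eqref{eq:cat2},
\begin{equation}\label{eq:s}
s_a(y)\ge\sqrt{1-1/y},\qquad s_a(y)\ge\beta_{a-1}.
\end{equation}
If $u_i=\gamma_i+\theta y^i/d$ for all $i\le a$, then expanding the products
gives
\begin{equation}\label{eq:u}
u_a-\sum_{i=1}^{a-1}u_iu_{a-i}-\tfrac14\delta_{a,1}
=\frac{y^a}{d^2}\bigl(\theta d\,s_a(y)-\theta^2(a-1)\bigr).
\end{equation}

\begin{proposition}\label{prop:product}
Let $d>k-1$ be real and $y=(1-(k-1)^2/d^2)^{-1}$. For $|\mu|\le k$,
$$
R(\mu)\le\prod_i\Bigl(1+\frac{8\mu_i^{3/2}}{d}\,y^{\mu_i}\Bigr)
\le y^k\exp(8k^{3/2}/d).
$$
\end{proposition}

\begin{proof}
Take $u_a=\gamma_a+y^a/d$. Since $d\,s_a(y)\ge k-1$, the right side of
\eqref{eq:u} is at least $(k-a)y^a/d^2$. Moreover $u_{a+b}\le y^au_b$. Hence, for
$a+|\nu|\le k$, the function $\mu\mapsto u_\mu$ satisfies \eqref{eq:V} with
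$\ge$ in place of equality.

Let $V_m(\mu)=\gamma_\mu\sum_{g\le m}r_g(\mu)d^{-2g}$ and $V_{-1}=0$. Then $V_m$
satisfies \eqref{eq:V} with $V_{m-1}$ in the last sum. Induction on $m$, and for
fixed $m$ on $2|\mu|-\ell(\mu)$, gives $V_m(\mu)\le u_\mu$. Let $m\to\infty$ and
use \eqref{eq:cat3}.
\end{proof}

\subsection{Convexity}

Let $d\ge k$ be integers, and let $G$ be an $N\times(N+d)$ matrix with
independent standard complex Gaussian entries. Graczyk, Letac and Massam
\cite{GLM} proved that, for $\sigma\in\Sy{k}$ of cycle-type $\mu$,
\begin{equation}\label{eq:wishart}
\mathbb E\prod_i\Tr\bigl((GG^*)^{-\mu_i}\bigr)
=(-1)^k\sum_{\tau\in\Sy{k}}\Wg^{\U}(\sigma\tau^{-1},-d)\,N^{k-|\tau|}.
\end{equation}
Here $\Wg^{\U}$ is viewed as a rational function of the dimension. We refer to
\cite[\S2.3]{CMS} for this formulation, and to \cite{CDO} for its relation to
monotone factorizations.

\begin{lemma}\label{lem:convex}
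Let $d$ be an integer, and let all partitions below have size at most $d$.
\begin{enumerate}
\item[(a)] $V(a,\nu)\ge\gamma_aV(\nu)$ and $V(a,b,\nu)\ge d^{-1}V(a+b,\nu)$.
\item[(b)] If $\mu=\sum_jp_j\mu^{(j)}$ is a convex combination, where $\mu$ and
the $\mu^{(j)}$ lie in $\mathbb Z_{>0}^\ell$, then
$V(\mu)\le\prod_jV(\mu^{(j)})^{p_j}$.
\item[(c)] If $\lambda_j\le\lambda_1$, then
$V(\lambda+a\be_j)\le V(\lambda+a\be_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is Lemma \ref{lem:compare} for $f=R$. By
\eqref{eq:series}, $(-1)^k\Wg^{\U}(\sigma,-d)=|\Wg^{\U}(\sigma,d)|$. Only the
identity $\tau$ contributes to the leading order in $N$ of \eqref{eq:wishart}.
Hence
$$
V(\mu)=\lim_{N\to\infty}\mathbb E\prod_i\bigl(d^{-1}\Tr Y_N^{\mu_i}\bigr),
\qquad Y_N=\frac{d^2}{4N}(GG^*)^{-1}.
$$
The matrix $Y_N$ is positive and does not depend on $\mu$. The rest of (a)
follows from $\Tr Y^a\Tr Y^b\ge\Tr Y^{a+b}$. Part (b) is H\"older's inequality,
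applied first to each trace and then to the expectation. For (c), note that
$(\lambda_1,\lambda_j+a)$ is a convex combination of $(\lambda_1+a,\lambda_j)$
and $(\lambda_j,\lambda_1+a)$, and that $V$ is symmetric.
\end{proof}

\section{Uniform bounds for unitary Weingarten functions}

\subsection{Main results}

In the four theorems below, $\sigma\in\Sy{k}$ has cycle-type
$\mu=(\mu_1\ge\dots\ge\mu_\ell)$.

\begin{theorem}\label{thm:optimal}
For every $g\ge0$,
$$
h_g(1,\dots,k-1)\le\frac{\#P(\sigma,|\sigma|+2g)}{\#P(\sigma,|\sigma|)}
\le M_k^{\,g}.
$$
The right inequality is an equality if $g=1$ and
$\mu=(\lceil k/2\rceil,\lfloor k/2\rfloor)$.
\end{theorem}

\begin{theorem}\label{thm:type}
Let $k\ge2$ and $D=\sum_{i\le j}\mu_i\mu_j^2$. Then $D/8\le r_1(\mu)\le8D$, and
$r_g(\mu)\le4(100D)^g$ for all $g$. Consequently
$$
1+\frac{D}{8d^2}\le R(\sigma,d)\le\frac1{1-200D/d^2},
$$
where the left inequality holds for $d\ge k$ and the right one for $d^2>200D$.
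Along any sequence with $2\le k\le d$, we have $R(\sigma,d)\to1$ if and only if
$D/d^2\to0$.
\end{theorem}

\begin{theorem}\label{thm:range}
For every integer $d\ge k$,
$$
R(\sigma,d)\le F_k\prod_{i=2}^{\ell}\Bigl(1+\frac{96\mu_i^{3/2}}d\Bigr)
\le F_k\exp\Bigl(\frac{21k}{d^{2/3}}\Bigr).
$$
If $8d^{2/3}\le k\le d$, then some $\sigma\in\Sy{k}$ satisfies
$R(\sigma,d)\ge F_k\exp\bigl(k/(8d^{2/3})\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:two-sided}
For $S\subset\{1,\dots,\ell\}$, put $k_S=\sum_{i\in S}\mu_i$, and let
$$
\Lambda(\sigma,d)=\max_{S\ni1}\ |\Wg^{\U}(Z_{k_S},d)|
\prod_{i\notin S}\frac{\Cat(\mu_i-1)}{d^{2\mu_i-1}} .
$$
There is an absolute constant $C$ such that, for every integer $d\ge k$,
$$
\Lambda(\sigma,d)\le|\Wg^{\U}(\sigma,d)|\le C^{\ell-1}\Lambda(\sigma,d).
$$
\end{theorem}

Theorem \ref{thm:intro} follows from \eqref{eq:series} and Theorems
\ref{thm:optimal} and \ref{thm:range}. Indeed, the equality case gives a
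permutation with $R=1+M_k/d^2+O(d^{-4})$, so $M_k$ cannot be lowered.

\subsection{Comments}

\begin{enumerate}
\item We have $M_k>k^3/3$ for all $k\ge5$. Hence the bound predicted in
\cite{CM} fails for each $k\ge5$ and all large $d$. The first counterexample is
$\mu=(3,2)$, for which $E(\mu)=42>125/3$. The full cycle does give the right
answer on the logarithmic scale once $k^3/d^2\to\infty$. In that regime, Theorem
\ref{thm:range} yields $\log\max_\sigma R(\sigma,d)\sim\log F_k$.

\item We have $D\le\mu_1k^2$ and $D\le8|\sigma|^3+k^2$. Thus $R\to1$ for $k=o(d)$
if the cycle lengths are bounded, or if $|\sigma|=o(d^{2/3})$. The case of
bounded $|\sigma|$ is the one treated in \cite{N}.

\item Proposition \ref{prop:product} already extends the logarithmic estimate of
\cite{N} to $k=o(d)$. We use $\log(1+x)\le x^{2/3}$ for the nontrivial cycles,
whose total length is at most $2|\sigma|$, and $\log(1+x)\le x$ for the fixed
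points. For $k\le d/2$ this gives
$$
0\le\log R(\sigma,d)\le\Bigl(\frac{3k^2}{d^2}+\frac8{d^{2/3}}\Bigr)|\sigma|
+\frac{11k}d .
$$

\item The quantity $\Lambda$ is explicit by \eqref{eq:full}. It shows that $D$
no longer governs $\log R$ when $D/d^2$ is large. For $\sqrt d$ cycles of length
$\sqrt d$, the ratio $D/d^2$ has order $\sqrt d$, whereas $\log R$ has order $d$.

\item The numerical constants in Theorems \ref{thm:type}--\ref{thm:two-sided}
are not optimized, and we do not treat $k>d$.
\end{enumerate}

\subsection{The proof of Theorem \ref{thm:optimal}}

\subsubsection{The left estimate}

Put $H_g(\mu)=h_g(1,\dots,|\mu|-1)$, which is $\delta_{g,0}$ if $|\mu|\le1$. For
$g\ge1$, we have $\Delta H_g(a;\nu)=0$ if $a\ge2$, and
$\Delta H_g(1;\nu)=|\nu|H_{g-1}(1,\nu)$. Also $w(1,b)=2b(2b-1)/(b+1)\ge b$. So if
$r_{g-1}\ge H_{g-1}$, then \eqref{eq:R} gives $\Delta(r_g-H_g)\ge0$, and Lemma
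\ref{lem:compare} gives $r_g\ge H_g$.

\subsubsection{The maximum of the first correction}

We show that $E(\mu)\le M_k$, with the stated case of equality. This is clear
for $k\le2$, so let $k\ge3$. Let $e_2,e_3$ be the elementary symmetric
polynomials in the parts of $\mu$. We have
\begin{gather*}
c(a,b)=2ab(a+b-2)+\frac{2ab\,(1-(a-b)^2)}{a+b},\\
\sum_it(\mu_i)=t(k)-(k-1)e_2+e_3,\qquad
\sum_{i<j}\mu_i\mu_j(\mu_i+\mu_j)=ke_2-3e_3.
\end{gather*}
Proposition \ref{prop:E} therefore reads
$$
E(\mu)-t(k)=(k-3)e_2-5e_3+Q,\qquad
Q=\sum_{i<j}\frac{2\mu_i\mu_j\,(1-(\mu_i-\mu_j)^2)}{\mu_i+\mu_j}.
$$
A term of $Q$ equals $\mu_i$ if $\mu_i=\mu_j$, vanishes if $|\mu_i-\mu_j|=1$,
and is negative otherwise. On the other hand,
$$
M_k-t(k)=(k-3)\lfloor k^2/4\rfloor+\tfrac k2\,\mathbf 1_{k\text{ even}}.
$$
If $\ell\le2$, then $e_3=0$ and $e_2\le\lfloor k^2/4\rfloor$, so both the
inequality and the case of equality follow.

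Let $\ell\ge3$ and write $\mu=(x,\nu)$ with $x=\mu_1$. Since $\nu$ has at least
two parts, each at most $x$, we have
$$
k-x\le2e_2(\nu),\qquad k\,e_2(\nu)\le3x\,e_2(\nu)+3e_3(\nu).
$$
Using $Q\le e_2=x(k-x)+e_2(\nu)$ and $e_3=xe_2(\nu)+e_3(\nu)$, we obtain
\begin{align*}
E(\mu)-t(k)&\le(k-3)x(k-x)
+\bigl[x(k-x)+k\,e_2(\nu)-5x\,e_2(\nu)-5e_3(\nu)\bigr]\\
&\le(k-3)x(k-x)\le M_k-t(k).
\end{align*}

\subsubsection{The right estimate}

The passage from $g=1$ to all $g$ follows the idea, used in \cite{CM,N}, of
stopping a path at its first non-geodesic step. Since $M_k$ increases with $k$,
we have $E\le M_k$ on all partitions of size at most $k$. Suppose that
$r_{g-1}\le M_k^{g-1}$ on these partitions. Then \eqref{eq:R} gives
$\Delta(M_k^{g-1}E-r_g)\ge0$ there, and Lemma \ref{lem:compare} yields
$r_g\le M_k^{g-1}E\le M_k^{\,g}$. \qed

\subsection{The proof of Theorem \ref{thm:type}}\label{sec:type}

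\subsubsection{Estimates for $D$}

The inequalities \eqref{eq:tc} give $E(\mu)\le8D$. They also give
$D\le8E(\mu)$, because for $k\ge2$ the number of parts equal to $1$ is at most
$2\sum_{i<j}c(\mu_i,\mu_j)$.

Put $k_i=\mu_1+\dots+\mu_i$, with $k_i=k$ for $i\ge\ell$, so that
$D=\sum_i\mu_i^2k_i$. We have
\begin{equation}\label{eq:D}
k^2\le2D,\qquad k_h^3\le\tfrac94hD\quad(h\ge0).
\end{equation}
The first inequality follows from $\sum_i\mu_ik_i\ge k^2/2$. For the second, sum
$k_i^{3/2}-k_{i-1}^{3/2}\le\frac32\mu_ik_i^{1/2}$ over $i\le h$ and apply the
Cauchy--Schwarz inequality.

\subsubsection{Removing the cycles one at a time}

We remove the parts of $\mu$ from the smallest to the largest. As soon as a join
occurs, the parts involved are set aside. They will be estimated at the end by
Proposition \ref{prop:product}.

Fix a real $d>k-1$. For $0\le i\le\ell$ and $h\ge0$, let $\mathcal C(i,h)$ be
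the set of partitions of the form
$$
\bigl((\mu_j)_{j\le i,\,j\notin B},\ \rho\bigr),\qquad
B\subset\{1,\dots,\ell\},\quad\#B\le2h,\quad|\rho|\le\sum_{j\in B}\mu_j.
$$
Such a partition has size at most $k$. For $i\ge1$, its size is also at most
$k_i+2h\mu_i\le(1+2h)k_i$. Let $X(i,h)$ be the maximum of $R$ on
$\mathcal C(i,h)$. We claim that, for $i\ge1$,
\begin{equation}\label{eq:X}
X(i,h)\le X(i-1,h)+(1+2h)\,x_i\,X(i-1,h+1),\qquad x_i=8\mu_i^2k_i/d^2.
\end{equation}

Take an element of $\mathcal C(i,h)$. If $i\in B$, it lies in
$\mathcal C(i-1,h)$. Otherwise it is $(\mu_i,\lambda)$ with
$\lambda\in\mathcal C(i-1,h)$. Let $a+|\alpha|\le\mu_i$. Every partition obtained
by adding $a$ to a part of $(\alpha,\lambda)$ lies in $\mathcal C(i-1,h+1)$. To
see this, add $i$ to $B$, and also add the index of the enlarged part if it is
one of the $\mu_j$ outside $\rho$. By \eqref{eq:R},
$$
\Delta R(a;\alpha,\lambda)\le d^{-2}X(i-1,h+1)\,\Delta E(a;\alpha,\lambda).
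$$
Lemma \ref{lem:compare} then gives
$$
R(\mu_i,\lambda)-R(\lambda)
\le d^{-2}X(i-1,h+1)\bigl(E(\mu_i,\lambda)-E(\lambda)\bigr).
$$
By Proposition \ref{prop:E} and \eqref{eq:tc}, the last difference is at most
$8\mu_i^2(\mu_i+|\lambda|)\le8\mu_i^2(1+2h)k_i$. This proves \eqref{eq:X}.

We iterate \eqref{eq:X}, starting from $X(\ell,0)=R(\mu)$. Since
$(2h-1)!!\le2^hh!$, we get
\begin{equation}\label{eq:iterate}
R(\mu)\le\sum_{h\ge0}(2h-1)!!\,e_h(x_1,\dots,x_\ell)\,X(0,h)
\le\sum_{h\ge0}\Bigl(2\sum_ix_i\Bigr)^hX(0,h).
\end{equation}

\subsubsection{End of the proof}

Take $d=10\sqrt D$, so that $2\sum_ix_i=0.16$. A partition in $\mathcal C(0,h)$
has size $n\le k_{2h}$. By \eqref{eq:D}, $n^2\le0.02\,d^2$ and
$n^3\le0.045\,h\,d^2$. Proposition \ref{prop:product}, with $n$ in place of $k$,
bounds $\log R$ at this partition by $n^3/(d^2-n^2)+8n^{3/2}/d$. Hence
$$
\log X(0,h)\le0.046\,h+1.7\sqrt h\le0.85+0.9\,h .
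$$
Since $0.16\exp(0.9)<0.4$, the bound \eqref{eq:iterate} gives
$R(\mu)\le\exp(0.85)/0.6<4$. All terms of \eqref{eq:series} are nonnegative, so
$r_g(\mu)\le4(100D)^g$. Together with $r_1(\mu)\le8D$, this gives
$r_g(\mu)\le(200D)^g$ for all $g$. The remaining assertions follow from
\eqref{eq:series}. \qed

\subsection{The proofs of Theorems \ref{thm:range} and \ref{thm:two-sided}}

From now on in this section, $d$ is an integer. The sequence $\log F_n$
$(0\le n\le d)$ is convex and vanishes at $0$, and $\log F_n\ge t(n)/d^2$. Hence
\begin{equation}\label{eq:F}
F_m\le F_n^{m/n}\quad(m\le n\le d),\qquad
\log F_n\ge\frac{n^3}{8d^2}\quad(2\le n\le d).
\end{equation}

\subsubsection{Moving a cycle into the longest one}

\begin{lemma}\label{lem:remove}
Let $\lambda$ be a partition with largest part $\lambda_1\ge a$, and let
$|\lambda|+a\le k\le d$. Suppose that $y>1$, $\varepsilon>0$ and $H$ satisfy
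$$
d\sqrt{1-1/y}\ge\varepsilon k,\qquad
V(\lambda+n\be_1)\le Hy^n\quad(0\le n\le a).
$$
Then $V(a,\lambda)\le H\bigl(\gamma_a+4y^a/(\varepsilon d)\bigr)$.
\end{lemma}

\begin{proof}
Put $\theta=2/\varepsilon$. By \eqref{eq:s}, $\theta d\,s_b(y)\ge2k$ for all $b$.
The quantity $\theta d\,s_b(y)-\theta^2(b-1)$ decreases to $-\infty$ as $b$
grows. Let $m\ge1$ be the largest $b$ for which it is at least $k$. Define
$$
u_b=\gamma_b+\theta y^b/d\quad(b\le m),\qquad u_b=u_my^{b-m}\quad(b>m).
$$
We prove by induction on $2|\alpha|-\ell(\alpha)$ that
\begin{equation}\label{eq:remove}
V(\alpha,\lambda+n\be_1)\le Hy^nu_\alpha\qquad(|\alpha|+n\le a).
\end{equation}
For $\alpha=\emptyset$, this is the hypothesis. Let $\alpha=(b,\alpha')$, and
note that $\lambda_1+n$ is a largest part of $(\alpha,\lambda+n\be_1)$. If $b>m$,
Lemma \ref{lem:convex}(c) gives
$$
V(b,\alpha',\lambda+n\be_1)\le V(b-1,\alpha',\lambda+(n+1)\be_1)
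\le Hy^{n+1}u_{b-1}u_{\alpha'}=Hy^nu_\alpha .
$$
If $b\le m$, we apply \eqref{eq:V} to the part $b$. By Lemma
\ref{lem:convex}(c), each value of $V$ in the last sum is at most
$V(\alpha',\lambda+(n+b)\be_1)$. Thus
$$
V(b,\alpha',\lambda+n\be_1)\le Hy^nu_{\alpha'}
\Bigl(\sum_{i=1}^{b-1}u_iu_{b-i}+\tfrac14\delta_{b,1}+\frac{ky^b}{d^2}\Bigr)
\le Hy^nu_\alpha,
$$
by \eqref{eq:u} and the choice of $m$. This proves \eqref{eq:remove}.

It remains to estimate $u_a$. By maximality of $m$, we have
$2k\le\theta d\,s_{m+1}(y)<k+\theta^2m$. Hence $k<\theta^2m$ and
$d\,s_{m+1}(y)<2\theta m$. Since $s_{m+1}(y)\ge\beta_m\ge2m\gamma_m$, we get
$\gamma_m<\theta/d$. Therefore $u_a\le\gamma_a+2\theta y^a/d$, whether $a\le m$
or $a>m$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:range}}

We may assume $k\ge2$. Put $y=F_k^{1/k}$. By \eqref{eq:F},
$y\ge1+k^2/(8d^2)$, so that $1-1/y\ge k^2/(9d^2)$. We claim that every nonempty
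partition $\nu$ of size at most $k$ satisfies
$$
V(\nu)\le\gamma_{\nu_1}y^{\nu_1}
\prod_{i\ge2}\bigl(\gamma_{\nu_i}+12y^{\nu_i}/d\bigr).
$$
For one part, this follows from \eqref{eq:full} and \eqref{eq:F}. The induction
step on the number of parts is Lemma \ref{lem:remove}, with $\varepsilon=1/3$,
with $a$ the last part, and with $H$ the claimed bound for the remaining parts.
Its hypothesis holds because $\gamma_{\nu_1+n}\le\gamma_{\nu_1}$. In particular,
\begin{equation}\label{eq:range}
V(\mu)\le F_{|\mu|}\,\gamma_{\mu_1}\prod_{i\ge2}(\gamma_{\mu_i}+12/d).
\end{equation}
The upper bounds follow from \eqref{eq:cat3}, $\log(1+x)\le x^{2/3}$ and
$96^{2/3}<21$.

For the lower bound, take $\ell=\lfloor k/\lceil d^{2/3}\rceil\rfloor$ parts,
each at least $d^{2/3}$. Then $\ell\ge4$ and $\ell\ge\frac25k/d^{2/3}$. Lemma
\ref{lem:convex}(a) gives $V(\mu)\ge d^{1-\ell}\gamma_kF_k$. Using
\eqref{eq:cat3} and $\mu_1\ge k/\ell$, we obtain
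$$
\frac{R(\mu)}{F_k}\ge\frac{\gamma_k}{\gamma_{\mu_1}}
\prod_{i\ge2}\frac1{d\gamma_{\mu_i}}
\ge\frac{4^{\ell-1}}{2\ell^{3/2}}\ge\exp\Bigl(\frac\ell3\Bigr)
\ge\exp\Bigl(\frac k{8d^{2/3}}\Bigr).
$$
This completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm:two-sided}}

In terms of $V$, the theorem compares $V(\mu)$ with
$\max_{S\ni1}d^{1-\#S}V(k_S)\prod_{i\notin S}\gamma_{\mu_i}$. It follows by
induction on $\ell$ from the next lemma, applied with $a=\mu_\ell$.

\begin{lemma}
Let $\lambda$ be a nonempty partition whose parts are all at least $a$, and let
$k=|\lambda|+a\le d$. There is an absolute constant $C$ such that
$$
1\le\frac{V(a,\lambda)}
{\max\{\gamma_aV(\lambda),\ d^{-1}V(\lambda+a\be_1)\}}\le C.
$$
\end{lemma}

\begin{proof}
The left inequality is Lemma \ref{lem:convex}(a). For $a=1$, the right one holds
with $C=2$, by \eqref{eq:V} and Lemma \ref{lem:convex}(c). Let $a\ge2$, and put
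$$
\xi=V(\lambda+a\be_1)/V(\lambda),\qquad\eta=\max\{\xi,d\gamma_a\}.
$$
We have to show that $V(a,\lambda)\le C\,V(\lambda)\eta/d$.

We first bound $\eta$ from below. Put $n=|\lambda|$, $m=\ell(\lambda)$,
$b=\lfloor a/2\rfloor$ and $q=(n-mb)/a$. Then
$$
n\ge k/2,\qquad mb\le n/2,\qquad1\le m\le n/a\le2q\le2n/a.
$$
Write $(b^m)$ for the partition with $m$ parts equal to $b$. We have the vector
identity
$$
(1+q)\lambda=(b^m)+\sum_{j=1}^m\frac{\lambda_j-b}a\,(\lambda+a\be_j).
$$
Lemma \ref{lem:convex}(b),(c) gives
$V(\lambda)^{1+q}\le V(b^m)(\xi V(\lambda))^q$, that is,
$\xi^q\ge V(\lambda)/V(b^m)$. By Lemma \ref{lem:convex}(a), \eqref{eq:range} and
\eqref{eq:F},
$$
V(\lambda)\ge d^{1-m}\gamma_nF_n,\qquad
V(b^m)\le F_n^{1/2}\gamma_b(\gamma_b+12/d)^{m-1}.
$$
Since $b\ge a/3$, the estimate \eqref{eq:cat3} gives $\gamma_b\le12\gamma_a$ and
$\gamma_n/\gamma_b\ge\frac1{24}(2q)^{-3/2}\ge24^{-2q}$. Therefore
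$$
\xi^q\ge F_n^{1/2}\bigl(288(1+d\gamma_a)\bigr)^{-2q}.
$$
Taking $q$-th roots and using \eqref{eq:F}, we find
$$
288^2\,\eta(1+\eta)^2\ge F_n^{a/(2n)}\ge\exp\bigl(ak^2/(64d^2)\bigr).
$$
Let $K=4\cdot288^2$. The last inequality forces $K\eta\ge1$, and then its left
side is at most $(K\eta)^3$. Thus $y=(K\eta)^{1/a}$ satisfies
$y\ge1+k^2/(192d^2)$, and so $d\sqrt{1-1/y}\ge k/14$.

By Lemma \ref{lem:convex}(b), we have
$V(\lambda+i\be_1)\le V(\lambda)\xi^{i/a}\le V(\lambda)y^i$ for $0\le i\le a$.
Lemma \ref{lem:remove} now gives
$$
V(a,\lambda)\le V(\lambda)\bigl(\gamma_a+56K\eta/d\bigr)
\le57K\,V(\lambda)\eta/d,
$$
as required.
\end{proof}

\section{Orthogonal and symplectic groups}

\subsection{Orthogonality relations}

Let $\mf m$ be a pair partition of $\{1,\dots,2k\}$. Together with the pairs
$\{2i-1,2i\}$, it forms loops of lengths $2\mu_1\ge\dots\ge2\mu_\ell$. The
partition $\mu$ is its coset-type, and $|\mf m|=k-\ell$. By
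\cite[Theorems 4.6 and 4.8, Lemma 4.12]{CM}, there is a series
$\Phi(\mu,z)=\sum_{g\ge0}q_g(\mu)z^{-g}$, with $q_0=1$ and $q_g\ge0$, such that
\begin{align*}
R^{\Ort}(\mf m,d)&:=\frac{(-1)^{|\mf m|}d^{k+|\mf m|}\Wg^{\Ort}(\mf m,d)}
{\prod_i\Cat(\mu_i-1)}=\Phi(\mu,-d)&&(d\ge2k),\\
R^{\Smp}(\mf m,d)&:=\frac{(2d)^{k+|\mf m|}\,|\Wg^{\Smp}(\mf m,d)|}
{\prod_i\Cat(\mu_i-1)}=\Phi(\mu,2d)&&(d\ge k).
\end{align*}
Here $q_g(\mu)=\#P(\mf m,|\mf m|+g)/\#P(\mf m,|\mf m|)$. There are at most $2k-2$
choices for each solid edge of a path, so the series converges for $|z|>2k-2$.

The orthogonality relation \cite[Lemma 4.3]{CM} is
$$
d\Wg^{\Ort}(\mf m,d)=-\sum_{i\le2k-2}\Wg^{\Ort}((i,2k-1).\mf m,d)
+\delta_{\{2k-1,2k\}\in\mf m}\Wg^{\Ort}(\mf m^\downarrow,d),
$$
where $\mf m^\downarrow$ is $\mf m$ without the pair $\{2k-1,2k\}$. List the
vertices of the loop through $2k$ in order as
$v_0=2k,\ v_1=2k-1,\ v_2,\dots,v_{2a-1}$. For $1\le i<a$, the transposition
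$(v_{2i+1},v_1)$ cuts the part $a$ into $i$ and $a-i$, while $(v_{2i},v_1)$
preserves the coset-type. The remaining transpositions join two loops. Hence
$W=(-1)^{|\mf m|}\Wg^{\Ort}$ satisfies
\begin{equation}\label{eq:WO}
(d+a-1)W(a,\nu)=\sum_{i=1}^{a-1}W(i,a-i,\nu)+2\sum_j\nu_jW(\nu+a\be_j)
+\delta_{a,1}W(\nu).
\end{equation}
Equivalently, omitting the argument $z$,
\begin{equation}\label{eq:Phi}
\Delta\Phi(a;\nu)=\frac{a-1}z\,\Phi(a,\nu)
+\frac2{z^2}\sum_jw(a,\nu_j)\Phi(\nu+a\be_j).
\end{equation}

Put
$$
A_a=\frac{4^{a-1}}{\Cat(a-1)}-(2a-1),\qquad A(\mu)=\sum_iA_{\mu_i}.
$$
We have $\gamma_aA_a=\frac14-\frac12\beta_a$. By \eqref{eq:cat1} and
\eqref{eq:cat2},
$\sqrt{1-x}\sum_{a\ge1}\gamma_aA_ax^a=\sum_{a\ge1}(a-1)\gamma_ax^a$. This says
that $\Delta A(a;\nu)=a-1$, and so $q_1=A$. Moreover $A_1=0$, and the increments
$A_{a+1}-A_a=3/(2\beta_a)-2$ are positive and increasing. Thus $A(\mu)\le A_k$
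for $|\mu|\le k$. Finally, $A_k\le\sqrt\pi\,k^{3/2}$ and
$A_k\sim\sqrt\pi\,k^{3/2}$.

\subsection{Uniform bounds}

\begin{theorem}\label{thm:OSp}
Let $d\ge2k$ in the orthogonal case and $d\ge k$ in the symplectic case. Then
\begin{gather*}
\exp\Bigl(-\frac{A(\mu)}d\Bigr)\le R^{\Ort}(\mf m,d)\le\frac1{1-2M_k/d^2},\\
1+\frac{A(\mu)}{2d}\le R^{\Smp}(\mf m,d)
\le\frac1{1-A_k/(2d)-M_k/(2d^2)},
\end{gather*}
where each upper bound holds when its denominator is positive.
\end{theorem}

\begin{theorem}\label{thm:OSp2}
For real $z>2k-2$ and $y=(1-(2k-2)^2/z^2)^{-2}$, we have
$$
|\Phi(\mu,\pm z)|\le\prod_i\Bigl(1+\frac{8\mu_i^{3/2}}z\,y^{\mu_i}\Bigr).
$$
Moreover $q_g(\mu)\le3(20L)^g$ for all $g$, where $L=\sum_i\mu_i^{3/2}$. In
particular, $R^{\Ort}$ and $R^{\Smp}$ tend to $1$ whenever $L=o(d)$.
\end{theorem}

For comparison, the bounds of \cite{CM} require $d$ of order at least $k^{7/2}$,
and the upper bound of \cite{N} is $(1-10^6k^{3/2}/d)^{-2}$. Since $q_1=A$, both
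lower bounds in Theorem \ref{thm:OSp} are exact to order $1/d$ for every $\mf m$.
For the same reason, the coefficient $A_k$ in the symplectic upper bound cannot
be lowered. We do not claim that the orthogonal upper bound is optimal.

\subsection{Proof of Theorem \ref{thm:OSp}}

The symplectic lower bound follows from $q_g\ge0$. Let $z=2d$, and let $X$ be the
maximum of $\Phi(\cdot,z)$ over partitions of size at most $k$. By
\eqref{eq:Phi}, $\Delta\Phi\le X\,\Delta(A/z+2E/z^2)$ on these partitions. Lemma
\ref{lem:compare} gives $X\le1+X(A_k/z+2M_k/z^2)$, which is the upper bound.

In the orthogonal case, we first check that $W\ge0$, by induction on $k$. At a
partition $(a,\nu)$ of $k$ where $W$ is minimal, \eqref{eq:WO} gives
$(d-2(k-a))W(a,\nu)\ge0$, as needed. So for $z=-d$, the first term on the right
of \eqref{eq:Phi} is nonpositive and the second is nonnegative.

Dropping the first term and arguing as above gives the upper bound. Dropping the
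second gives $R^{\Ort}(a,\nu)\ge\exp(-(a-1)/d)\,TR^{\Ort}(a;\nu)$. The lower
bound follows by induction on $2|\mu|-\ell(\mu)$, using Jensen's inequality and
$A(a,\nu)=a-1+TA(a;\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:OSp2}}

Since $|\Phi(\mu,-z)|\le\Phi(\mu,z)$, we only consider $+z$. Put
$u_a=\gamma_a+y^a/z$. The truncation argument of Proposition \ref{prop:product},
applied to \eqref{eq:Phi}, gives $\gamma_\mu\Phi(\mu,z)\le u_\mu$, provided that
for $a\le k$,
$$
u_a-\sum_{i=1}^{a-1}u_iu_{a-i}-\tfrac14\delta_{a,1}
\ge\frac{a-1}z\,u_a+\frac{2(k-a)}{z^2}\,y^a .
$$
By \eqref{eq:u}, this condition is $s_a(y)-(a-1)\gamma_ay^{-a}\ge(2k-2)/z$. Put
$v=1-(2k-2)^2/z^2$, so that $y=v^{-2}$. By \eqref{eq:s} and \eqref{eq:cat2},
$(a-1)\gamma_ay^{-a}\le v\,s_a(y)/4$. The condition now follows from
$$
s_a(y)^2(1-v/4)^2\ge(1-v^2)(1-v/2)\ge1-v.
$$

For the second assertion, we repeat \S\ref{sec:type} with $\Phi(\cdot,z)$ in
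place of $R$. The additional term of \eqref{eq:Phi} involves the partition
$(a,\alpha,\lambda)$, which also lies in $\mathcal C(i-1,h+1)$. Hence
\eqref{eq:X} and \eqref{eq:iterate} hold with
$$
x_i=A_{\mu_i}/z+16\mu_i^2k_i/z^2.
$$
Take $z=20L$. Since $D\le L^2$, we have $2\sum_ix_i\le0.26$. By \eqref{eq:D}, a
partition in $\mathcal C(0,h)$ has a size $n$ with $n^2\le0.005\,z^2$ and
$n^3\le0.01125\,h\,z^2$. The first assertion, with $n$ in place of $k$, gives
$$
\log X(0,h)\le0.092\,h+0.85\sqrt h\le0.425+0.52\,h.
$$
Since $0.26\exp(0.52)<0.44$, we get $\Phi(\mu,20L)\le\exp(0.425)/0.56<3$. The
bound on $q_g$ follows by positivity. \qed

\end{document}
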